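\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Sign and size of the gravitational shift of the Bose--Einstein condensation temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The condensation of an ideal Bose gas in a homogeneous gravitational field is studied from the exact one--particle spectrum. For a separable trap with an even vertical potential, we prove that gravity raises the condensation temperature if the restoring force is a convex function of the distance from the center, and lowers it if that function is concave. This holds for every particle number and every field that leaves the gas trapped. For a finite container we obtain the shift with a relative error that stays controlled down to zero field. The shift is quadratic in very weak fields and crosses over to the known square--root law, whose first two corrections are found. Finally we show that, among convex or superlinear traps, only the harmonic ones have a condensation temperature insensitive to gravity. The consequences for a proposed test of the Einstein Equivalence Principle are discussed.
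\end{abstract}

\maketitle

\section{Introduction}

According to the Einstein Equivalence Principle (EEP), a small laboratory in free fall cannot be told apart from one in which there is no gravity \cite{Will}. Any quantity that depends on the acceleration $g$ can therefore be used to test the principle, once its dependence on $g$ is known. Bose gases are natural candidates, since they can now be condensed both in microgravity \cite{Condon} and in box--shaped traps \cite{Gaunt}.

Rivas and Camacho \cite{RC} proposed to use the condensation temperature $T_c$. They reported an increase proportional to $\sqrt g$ for a container, starting from perturbation theory, and a decrease for a harmonic trap. They concluded that the sign of the effect depends on the trap. Our purpose is to find which property of the trap fixes this sign, and how large the effect is near free fall.

Most of what is known rests on replacing the spectrum by a continuum \cite{Gersch,Bagnato,Du}. For a container of height $L$ with $mgL\ll k_BT_c^0$, where $T_c^0$ is the value at $g=0$, this gives \cite{Pathria}
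\begin{equation}
\frac{T_c-T_c^0}{T_c^0}\simeq\frac{8}{9\,\zeta(3/2)}\sqrt{\frac{\pi mgL}{k_BT_c^0}} .
\label{sqrtlaw}
\end{equation}
The discrete spectrum of an infinitely tall container was considered by Cavalcanti et al.\ \cite{Cavalcanti}, and Bhaduri and van Dijk \cite{Bhaduri} compared it numerically with the continuum theory. Baranov and Yarunin \cite{Baranov} computed shifts for some traps of finite depth. For a single particle, it is known that a field cannot reduce the lowest gap of a box \cite{Lavine}, and the second--order level shifts of a few solvable wells are available \cite{Belloni,Robinett}. These facts do not give the sign of the shift of $T_c$, which involves all the levels at a finite field.

We obtain three results. The first is an exact law for the sign, valid for any particle number $N$ and without expansion in $g$. It also orders the whole distribution of the condensate number at every temperature, and for smooth wells of positive curvature its hypothesis is necessary. The second replaces (\ref{sqrtlaw}), which fails as $g\to0$ in any finite container, by a formula that holds uniformly. The third is a converse to the familiar fact that a uniform force only displaces a harmonically trapped gas. That fact also shows that the decrease reported in \cite{RC} does not occur. A decrease does occur in traps softer than the harmonic one.

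Some of our tools are borrowed. The four--copy variables of Section II A, and the positivity of their moments, are those of Ellis, Monroe and Newman \cite{EMN}. The reversal of this positivity for soft potentials is due to Ellis and Newman \cite{EN}. The spectral applications of these methods that we know concern the lowest few levels \cite{SimonBook}. Here we join two of the four copies into a single loop of double length, and this gives access to the full spectral sum. For Ising spins, a related comparison between the magnetizations on a graph and on its covers was recently proved by Watanabe \cite{Watanabe}. We also use Feynman's representation of the partition function by the centroid of a path \cite{FK}.

\section{Condensation in a homogeneous gravitational field}

A trap consists of a connected open set $\Omega\subset\mathbb R^\nu$, equal to the interior of its closure and bounded by hard walls, and a continuous potential $U$ on $\Omega$. The gas has $\nu=3$, and $\nu=1,2$ will be needed for separable traps. The one--particle Hamiltonian is
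\begin{equation}
H=-\frac{\hbar^2}{2m}\nabla^2+U(\mathbf x)-\mathbf F\cdot\mathbf x,\qquad \mathbf F=m\mathbf g .
\end{equation}
Throughout, $C$ and $\kappa$ are positive constants that may change from line to line. We consider only \emph{admissible} forces, those for which $U-\mathbf F\cdot\mathbf x\ge\kappa|\mathbf x|-C$. The spectrum is then discrete, $E_0<E_1\le\dots$, and we define
\begin{equation}
Z(t,\mathbf F)=\sum_{n\ge0}e^{-tE_n},\qquad \Theta(t,\mathbf F)=e^{tE_0}Z(t,\mathbf F).
\end{equation}
When the chemical potential reaches $E_0$, the excited states hold
\begin{equation}
N_{\rm ex}(\beta,\mathbf F)=\sum_{n\ge1}\frac1{e^{\beta(E_n-E_0)}-1}=\sum_{j\ge1}\big[\Theta(j\beta,\mathbf F)-1\big]
\label{Nex}
\end{equation}
particles, with $\beta=1/k_BT$. As is customary for a finite system \cite{Ketterle,Bhaduri}, $T_c$ is the unique solution of $N_{\rm ex}=N$.

In path integrals we choose units with $\hbar=m=1$. The Feynman--Kac formula \cite{SimonBook} writes $Z$ as an integral over Brownian loops of duration $t$, and Jensen's inequality gives
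\begin{equation}
Z(t,\mathbf F)\le(2\pi t)^{-\nu/2}\int_\Omega e^{-t(U-\mathbf F\cdot\mathbf x)}\,d\mathbf x .
\label{Jensen}
\end{equation}
A uniform force acts only on the centroid of a loop. If $\omega$ is a Brownian loop with its time average subtracted, then
\begin{equation}
Z(t,\mathbf F)=(2\pi t)^{-\nu/2}\int_{\mathbb R^\nu} e^{t\mathbf F\cdot\mathbf x}\,G_t(\mathbf x)\,d\mathbf x,\qquad
G_t(\mathbf x)=\mathbb E\Big[\mathbf 1_{\{\mathbf x+\omega\subset\Omega\}}\,e^{-\int_0^tU(\mathbf x+\omega_s)ds}\Big],
\label{centroid}
\end{equation}
where $G_t$ does not depend on $\mathbf F$.

\subsection{Gas in a symmetric trap}

Let the force $F\ge0$ point along the $z$--axis, and let $U=W(x,y)+V(z)$. Here $W$ is any two--dimensional trap, and
\begin{equation}
V(z)=\int_0^{|z|}v(u)\,du,\qquad v(0)=0,\qquad |z|<\ell\le\infty,
\end{equation}
with $V=+\infty$ for $|z|\ge\ell$. We call $V$ \emph{stiff} if $v$ is convex on $[0,\ell)$. We call it \emph{soft} if $\ell=\infty$ and $v$ is concave on $[0,\infty)$.

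The container, the powers $|z|^p$ with $p\ge2$ and the double well $z^4-z^2$ are stiff. The powers with $1\le p\le2$ and $\sqrt{1+z^2}-1$ are soft. Only the harmonic potential on the whole line is both.

Since the variables separate, $\Theta=\theta_\perp(t)\,\theta(t,F)$, and only the vertical factor $\theta$ depends on $F$. In this subsection $Z$ denotes the vertical partition function.

\emph{A third difference.} For $a,b,c,d>0$ with $(a+b+c+d)/2<\ell$, put
\begin{equation}
D=\sum_{\sigma_1,\sigma_2,\sigma_3=\pm1}\sigma_1\sigma_2\sigma_3\,V\Big(\frac{a+\sigma_1b+\sigma_2c+\sigma_3d}2\Big).
\label{D}
\end{equation}
Then $D\ge0$ for stiff $V$, and $D\le0$ for soft $V$. By linearity it is enough to treat convex $v$. We may also take $v$ piecewise linear, because on a compact interval it is the bounded pointwise limit of its linear interpolants. Then $V'''$ is an odd measure, nonnegative for $z>0$. Let $B$ be the convolution of the indicator functions of the centered intervals of lengths $b$, $c$ and $d$. It is even and nonincreasing in $|z|$, so
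\begin{equation}
D=\int B(z-a/2)\,V'''(dz)=\int_{z>0}\big[B(z-a/2)-B(z+a/2)\big]V'''(dz)\ge0 .
\end{equation}

\emph{One long loop against two short ones.} We now show that
\begin{equation}
R(t,F)=\frac{Z(2t,F)}{Z(t,F)^2}
\end{equation}
is nondecreasing in $F$ for stiff $V$, and nonincreasing for soft $V$. Take $M\ge3$, $\epsilon=t/M$ and $z_{M+1}=z_1$, and let
\begin{equation}
Z_M(t,F)=\int\exp\Big(\frac1\epsilon\sum_{i=1}^Mz_iz_{i+1}+\epsilon F\sum_{i=1}^Mz_i\Big)\prod_{i=1}^M\frac{e^{-\epsilon V(z_i)-z_i^2/\epsilon}}{\sqrt{2\pi\epsilon}}\,dz_i .
\end{equation}
This is the Feynman--Kac integral with the potential sampled at $M$ times. It tends to $Z(t,F)$ by dominated convergence, since $F$ is admissible. So it suffices to study $P_-/P_+$, where $P_+=Z_M(t,F)^2$ and $P_-=Z_{2M}(2t,F)$.

Both are integrals over two chains $z_i,\bar z_i$ of length $M$. In $P_+$ each chain closes on itself, and in $P_-$ each closes on the other. With $s=(z+\bar z)/\sqrt2$ and $q=(z-\bar z)/\sqrt2$, the exponent in $P_\pm$ is
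\begin{equation}
\frac1\epsilon\Big[\sum_{i=1}^Ms_is_{i+1}+\sum_{i=1}^{M-1}q_iq_{i+1}\pm q_Mq_1\Big]+\sqrt2\,\epsilon F\sum_is_i .
\end{equation}
In the product $P_-P_+$, use unprimed variables for $P_-$ and primed ones for $P_+$. At each site set
\begin{equation}
a=\frac{s+s'}{\sqrt2},\qquad b=\frac{s-s'}{\sqrt2},\qquad c=\frac{q'+q}{\sqrt2},\qquad d=\frac{q'-q}{\sqrt2}.
\end{equation}
If $\langle\cdot\rangle$ is the average in the product, then
\begin{equation}
\frac{\partial}{\partial F}\ln\frac{P_-}{P_+}=2\epsilon\sum_i\langle b_i\rangle .
\label{derivative}
\end{equation}
The sum of the two exponents becomes
\begin{equation}
X=\frac1\epsilon\Big[\sum_{i=1}^M(a_ia_{i+1}+b_ib_{i+1})+\sum_{i=1}^{M-1}(c_ic_{i+1}+d_id_{i+1})+c_Md_1+d_Mc_1\Big]+2\epsilon F\sum_ia_i .
\label{X}
\end{equation}
All the coefficients of $X$ are nonnegative. The negative bond has disappeared because $q'_Mq'_1-q_Mq_1=c_Md_1+d_Mc_1$.

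Up to a constant factor, each site carries the weight
\begin{equation}
w(a,b,c,d)=\exp\Big[-\frac{a^2+b^2+c^2+d^2}{\epsilon}-\epsilon\sum_{\sigma_1\sigma_2\sigma_3=-1}V\Big(\frac{a+\sigma_1b+\sigma_2c+\sigma_3d}2\Big)\Big].
\end{equation}
This weight is unchanged when any two variables change sign. Changing a single sign turns it into $w^*$, which is the same expression with $\sigma_1\sigma_2\sigma_3=+1$. Hence a moment $\int a^{k_1}b^{k_2}c^{k_3}d^{k_4}\,w$ vanishes unless the four exponents have the same parity. It is positive if they are all even. If they are all odd, it equals
\begin{equation}
8\int_{a,b,c,d>0}a^{k_1}b^{k_2}c^{k_3}d^{k_4}\,(w-w^*).
\end{equation}

Let $V$ be stiff. In the region of integration, either $(a+b+c+d)/2\ge\ell$ and $w^*=0$, or $w=e^{\epsilon D}w^*\ge w^*$. So every moment of $w$ is nonnegative. Expanding $e^X$ in powers now gives $\langle b_i\rangle\ge0$.

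The expansion converges absolutely. Indeed, when the variables in (\ref{X}) are replaced by their moduli, the quadratic part is at most $\epsilon^{-1}\sum_i(a_i^2+b_i^2+c_i^2+d_i^2)$, which the Gaussian factors cancel. The linear part is at most $\epsilon F\sum_i(|z_i|+|\bar z_i|+|z_i'|+|\bar z_i'|)$, which is controlled by $V-F|z|\ge\kappa|z|-C$.

For soft $V$, change the sign of every $b_i$. This leaves $X$ unchanged and replaces $w$ by $w^*$, whose moments are now nonnegative. Thus $\langle b_i\rangle\le0$. In both cases the claim about $R$ follows from (\ref{derivative}).

\emph{The spectral sum.} The ground energy cancels in $R$, so $R(t,F)=\theta(2t,F)/\theta(t,F)^2$. Iterating, and using $\theta\to1$ as $t\to\infty$, we get
\begin{equation}
\ln\theta(t,F)=-\sum_{k\ge0}2^{-k-1}\ln R(2^kt,F).
\label{dyadic}
\end{equation}
Therefore $\theta(t,F)$ is nonincreasing in $F$ for stiff $V$, and nondecreasing for soft $V$.

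This monotonicity is strict unless $V$ is harmonic on the whole line. Suppose that $\theta(t,\cdot)$ is constant on an interval, for some $t$. All the terms of (\ref{dyadic}) vary in the same direction, so each is constant there. Hence so is $\theta(2^kt,\cdot)$, for every $k$. The behavior as $k\to\infty$ determines the excitation energies one after another, and these are therefore constant too. Now a stiff potential has walls or grows at least quadratically. A soft one is convex, since a concave $v$ that decreased anywhere would tend to $-\infty$. In Section II C we show, independently of the present subsection, that a potential of either kind with constant excitation energies is harmonic on the whole line.

By (\ref{Nex}), $N_{\rm ex}$ varies with $F$ in the same direction as $\theta$. Since $N_{\rm ex}$ increases with $T$, the temperature $T_c$ varies in the opposite direction.

\emph{The condensate number.} Let $Q_N$ be the canonical partition function of $N$ bosons, with energies measured from $E_0$, and let $N_0$ be the occupation of the ground state. Then
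\begin{equation}
\sum_{N\ge0}Q_Ny^N=\prod_{n\ge0}\frac1{1-ye^{-\beta(E_n-E_0)}}=\exp\sum_{j\ge1}\frac{y^j}j\Theta(j\beta),\qquad
{\rm Prob}(N_0\ge k)=\frac{Q_{N-k}}{Q_N}.
\label{canonical}
\end{equation}
The sequence $Q_N$ is a limit of convolutions of geometric sequences, so it is log--concave. That is, $Q_{N-1}/Q_N$ is nondecreasing in $N$, with $Q_{-1}=0$.

Consider two fields with $\Theta>\Theta'$ for all $t$. By (\ref{canonical}), $Q_N=\sum_{i=0}^Nh_iQ'_{N-i}$ with all $h_i>0$. Thus $Q_{N-1}/Q_N$ is an average, with positive weights, of the ratios $Q'_{n-1}/Q'_n$ for $0\le n\le N$. The first of these is zero and the last is the largest, so $Q_{N-1}/Q_N<Q'_{N-1}/Q'_N$. The probability in (\ref{canonical}) is a product of $k$ such ratios, and is therefore larger for the primed field.

\emph{Necessity.} Let $V$ be any smooth even potential on $\mathbb R$ with $V''>0$. Suppose that $N_{\rm ex}$ is nonincreasing in $F\ge0$ for all $\beta$ and all masses. Taking $\beta$ large in (\ref{Nex}) shows that the lowest vertical gap $\Delta(F)$ is nondecreasing. At a unique nondegenerate minimum the harmonic approximation is asymptotically exact \cite{Simon83}: as $m\to\infty$ at fixed $F$, we have $\sqrt m\,\Delta(F)\to\hbar\sqrt{V''(z_F)}$, where $V'(z_F)=F$. Every $z>0$ is such a $z_F$. So $V''$ is nondecreasing for $z>0$, and $V$ is stiff. The soft case is identical. We have proved the following.

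\medskip
\noindent\textbf{Result 1.} \emph{Let $U=W(x,y)+V(z)$, where $V$ is not harmonic on the whole line, and let $F=mg\ge0$ range over the admissible forces.}

\emph{(a) If $V$ is stiff, $T_c$ is a strictly increasing function of $g$ for every $N$. In the canonical ensemble, so is ${\rm Prob}(N_0\ge k)$, for every $T>0$ and $1\le k\le N$.}

\emph{(b) If $V$ is soft, these quantities are strictly decreasing.}

\emph{(c) Let $V$ be smooth and even on $\mathbb R$, with $V''>0$. Then $N_{\rm ex}$ is nonincreasing in $F$ for all temperatures and masses only if $V$ is stiff, and nondecreasing only if $V$ is soft.}
\medskip

Since the condensate number is ordered at every temperature, the sign does not depend on the convention by which $T_c$ is defined at finite $N$.

\emph{Ellipsoidal traps.} Some traps, such as the quadrupole trap $\sqrt{x^2+y^2+4z^2}$, do not separate. For $U=V(|\Lambda\mathbf x|)$, with $\Lambda$ an invertible matrix and $V$ convex, we can prove the weak form of the same sign law within the continuum theory. A linear change of variables gives $\Lambda=1$ and a force along $z$. In that theory $N_{\rm ex}$ is a positive combination of the integrals
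\begin{equation}
\int e^{-j\beta[U-Fz-\inf(U-Fz)]}\,d\mathbf x,\qquad j\ge1 .
\end{equation}
The infimum is reached on the axis, at some $z_0\in[0,\ell]$. It is concave in $F$, with derivative $-z_0$ almost everywhere. So the derivative of each integral has the sign of $\langle z\rangle-z_0$.

If $0<z_0<\ell$, then $F=v(z_0)$. Extend $v$ as an odd function. For stiff $V$ and $u>0$,
\begin{equation}
U(x,y,z_0+u)-U(x,y,z_0-u)=\int_{|z_0-u|}^{z_0+u}z\,\frac{v(|\mathbf x|)}{|\mathbf x|}\,dz\ge\int_0^u\big[v(z_0+\xi)+v(z_0-\xi)\big]d\xi\ge2uF .
\end{equation}
The first inequality holds because $v(z)/z$ is nondecreasing. The second is convexity for $\xi\le z_0$, and follows from $v(\xi+z_0)-v(\xi-z_0)\ge v(2z_0)\ge2v(z_0)$ for $\xi>z_0$. The point $z_0+u$ thus has no more weight than $z_0-u$, and this remains true if it lies beyond the wall. Hence $\langle z\rangle\le z_0$. For soft $V$ all the inequalities are reversed. For $F>0$ the remaining cases are $z_0=\ell$ (stiff) and $z_0=0$ (soft), and there the sign is evident.

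\subsection{Gas in a container}

Consider a box of height $L$ with a square base of side $rL$. Constants in this subsection depend only on $r$. We measure energies in units of $\hbar^2/2mL^2$ and put
\begin{equation}
\gamma=\frac{2m^2gL^3}{\hbar^2},\qquad \tau=\frac{\lambda^2}{4\pi L^2},\qquad \lambda=\sqrt{\frac{2\pi\hbar^2}{mk_BT}} .
\end{equation}
Thus $\tau$ is the inverse temperature, and $\tau\gamma=\beta mgL$. The vertical levels $e_n(\gamma)$, $n\ge1$, are those of $-d^2/du^2+\gamma u$ on $(0,1)$. Poisson summation gives
\begin{equation}
\theta(t,0)=e^{\pi^2t}\Big[\frac1{\sqrt{4\pi t}}\sum_{k\in\mathbb Z}e^{-k^2/t}-\frac12\Big],\qquad\theta_\perp(t)=\theta(t/r^2,0)^2 .
\label{Poisson}
\end{equation}
Hence $\Theta(t,0)-1\le Ct^{-3/2}e^{-\kappa t}$. By Section II A, the same bound holds for $\Theta(t,\gamma)-1$. For $t\le1$,
\begin{equation}
\theta_\perp=\frac{r^2}{4\pi t}-\frac r{\sqrt{4\pi t}}+O(1),\qquad
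\Theta(t,0)=\frac{r^2}{(4\pi t)^{3/2}}-\frac{r+r^2/2}{4\pi t}+O(t^{-1/2}).
\label{free}
\end{equation}
The shift of $T_c$ will be expressed through the function
\begin{equation}
\Phi(\gamma)=\frac{4\pi}{r^2}\int_0^\infty K(t,\gamma)\,dt,\qquad K(t,\gamma)=\Theta(t,0)-\Theta(t,\gamma).
\label{Phi}
\end{equation}
Section II A shows that $K>0$ for $\gamma>0$.

\emph{Weak fields.} The perturbation $\gamma(u-\frac12)$ has norm $|\gamma|/2$, and the unperturbed levels are at least $3\pi^2$ apart. So $e_n-\pi^2n^2-\gamma/2$ is analytic and bounded by $1$ for complex $|\gamma|\le2$. By reflection it is even in $\gamma$. For $\gamma\le1$ it therefore equals $c_n\gamma^2+O(\gamma^4)$, uniformly in $n$, with the known coefficient \cite{Belloni}
\begin{equation}
c_n=\frac{\pi^2n^2-15}{48\pi^4n^4}.
\end{equation}
Using the min--max principle for $\gamma\ge1$, we conclude that no excitation energy changes by more than $C\min(\gamma,\gamma^2)$.

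Compare the two sums in $K$ term by term, on the complex disc of radius $t/2$ about $t$. There $|K|$ is at most $C\min(\gamma,\gamma^2)\,t\,[\Theta(t/2,0)+\Theta(t/2,\gamma)-2]$. Cauchy's estimate then gives
\begin{equation}
K+t\,|\partial_tK|\le C\min(\gamma,\gamma^2)\,t^{-1/2}e^{-\kappa t}.
\label{Kbound}
\end{equation}
In particular, $\Phi$ is finite and continuous.

A state whose excitation energy goes from $\Delta$ to $\Delta+\delta$ contributes $1/\Delta-1/(\Delta+\delta)$ to the integral in (\ref{Phi}). Since $\sum\Delta^{-2}$ converges in three dimensions,
\begin{equation}
\Phi(\gamma)=\phi\,\gamma^2+O(\gamma^4),\qquad
\phi=\frac4{\pi^3r^2}\sum_{n\ge2}\ \sum_{n_x,n_y\ge1}\frac{c_n-c_1}{\big[n^2-1+(n_x^2+n_y^2-2)/r^2\big]^2}.
\label{small}
\end{equation}
Every term is positive, because $c_1<0<c_n$ for $n\ge2$.

\emph{Stronger fields.} Let $\gamma\ge1$ and $t_*=\gamma^{-2/3}$. Let $-\alpha_n$ be the zeros of the Airy function, with $\alpha_1=2.338\ldots$. Then $e_n=\alpha_n/t_*+O(1)$ for $n=1,2$. The lower bound follows by removing the lid of the box, and the upper bound by using smoothly cut off Airy functions as trial states.

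In the present units, (\ref{centroid}) reads
\begin{equation}
\sum_ne^{-te_n}=\int_0^1e^{-t\gamma u}\Big[\frac1{\sqrt{4\pi t}}-\rho_t(u)\Big]du,
\end{equation}
where $\sqrt{4\pi t}\,\rho_t(u)$ is the probability that a loop with centroid $u$ meets a wall. The function $\rho_t$ is symmetric about $u=\frac12$, and $\rho_t(u)\le Ct^{-1/2}e^{-\kappa u^2/t}$ for $u\le\frac12$. Setting $\gamma=0$ and using (\ref{Poisson}) shows that its integral is $\frac12+O(t)$ for $t\le1$. In the term with $\rho_t$ we replace $e^{-t\gamma u}$ by its value at the nearer wall. This gives
\begin{equation}
\sum_ne^{-te_n}=\frac{f(t\gamma)}{\sqrt{4\pi t}}-\frac{1+e^{-t\gamma}}4+O(\gamma t^{3/2}+t),\qquad f(y)=\int_0^1e^{-yu}du .
\end{equation}
For $t\le t_*$ we multiply by $e^{te_1}=1+\alpha_1t/t_*+O(t+t^2/t_*^2)$ and by $\theta_\perp$, and use $f(y)\le\min(1,1/y)$. With $A(t)=(1+\alpha_1t/t_*)f(t\gamma)$, the outcome is
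\begin{equation}
\Theta(t,\gamma)=\frac{r^2A(t)}{(4\pi t)^{3/2}}-\frac{rA(t)+r^2(1+e^{-t\gamma})/4}{4\pi t}+O\Big(\frac1{\sqrt{t\,t_*}}\Big),\qquad t\le t_* .
\label{short}
\end{equation}
The same estimates give $\theta(t_*,\gamma)\le C$. Since $e_2-e_1\ge\kappa/t_*$, it follows that
\begin{equation}
\Theta(t,\gamma)=\frac{r^2}{4\pi t}+O\big(t^{-1/2}+t^{-1}e^{-\kappa t/t_*}\big),\qquad t_*\le t\le1 .
\label{long}
\end{equation}

We insert (\ref{free}), (\ref{short}) and (\ref{long}) into (\ref{Phi}). The remainders and the range $t\ge1$ contribute $O(1)$, and so does $\int_{t_*}^\infty t^{-3/2}A\,dt$. Up to $O(1)$, the terms of order $t^{-3/2}$ therefore give
\begin{equation}
\frac1{\sqrt{4\pi}}\int_0^\infty\frac{1-A(t)}{t^{3/2}}\,dt=\int_0^1\Big[\sqrt{\gamma u}-\frac{\alpha_1\gamma^{2/3}}{2\sqrt{\gamma u}}\Big]du=\frac23\sqrt\gamma-\alpha_1\gamma^{1/6}.
\end{equation}
For the terms of order $t^{-1}$, note that $\int_0^{t_*}(1-A)\,dt/t$ and $\int_0^{t_*}(1-e^{-t\gamma})\,dt/t$ both equal $\frac13\ln\gamma+O(1)$. These terms thus give $-\frac13(\frac1r+\frac14)\ln\gamma$ from $t\le t_*$, and $-\frac23(\frac1r+\frac32)\ln\gamma$ from $t_*\le t\le1$. Altogether,
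\begin{equation}
\Phi(\gamma)=\frac23\sqrt\gamma-\alpha_1\gamma^{1/6}-\Big(\frac{13}{12}+\frac1r\Big)\ln\gamma+O(1),\qquad\gamma\ge1 .
\label{large}
\end{equation}
By (\ref{small}), (\ref{large}), continuity and positivity, $\Phi$ is bounded above and below by constant multiples of $\min(\gamma^2,\sqrt\gamma)$.

\emph{The temperature.} Gravity reduces $N_{\rm ex}$ by $\sum_jK(j\tau,\gamma)$. By (\ref{Kbound}),
\begin{equation}
\Big|\tau\sum_{j\ge1}K(j\tau,\gamma)-\int_0^\infty K\,dt\Big|\le\int_0^\tau K\,dt+\tau\int_\tau^\infty|\partial_tK|\,dt\le C\min(\gamma,\gamma^2)\sqrt\tau .
\end{equation}
The lower bound on $\Phi$ turns this into a relative error:
\begin{equation}
N_{\rm ex}(\tau,0)-N_{\rm ex}(\tau,\gamma)=\frac{r^2\Phi(\gamma)}{4\pi\tau}\Big[1+O\big(\sqrt\tau+\sqrt{\tau\gamma}\big)\Big].
\label{loss}
\end{equation}
From (\ref{Poisson}), $-t\,\partial_t\Theta(t,0)=\frac32r^2(4\pi t)^{-3/2}+O(\min(t^{-1},t^{-3/2}))$. Summing over $t=j\tau$ with $\tau\le\frac12$, we find
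\begin{equation}
-\tau\,\partial_\tau N_{\rm ex}(\tau,0)=\frac32\,\frac{\zeta(3/2)\,r^2}{(4\pi\tau)^{3/2}}\Big[1+O\big(\sqrt\tau\,|\ln\tau|\big)\Big].
\label{slope}
\end{equation}

Let $\tau_0$ and $\tau_g<\tau_0$ correspond to $T_c^0$ and $T_c$. Then $\tau_0$ is of order $N^{-2/3}$. Assume that $\eta=N^{-1/3}\ln N+\sqrt{\tau_0\gamma}$ is small. At $\tau=\tau_g$, the left side of (\ref{loss}) equals $N_{\rm ex}(\tau_g,0)-N_{\rm ex}(\tau_0,0)$. We evaluate this difference by integrating (\ref{slope}), and obtain
\begin{equation}
1-\Big(\frac{\tau_g}{\tau_0}\Big)^{3/2}=\frac{\sqrt{4\pi\tau_g}\,\Phi(\gamma)}{\zeta(3/2)}\,\big[1+O(\eta)\big].
\end{equation}
The right side is $O(\eta)$. So we may linearize the left side and replace $\tau_g$ by $\tau_0$ on the right, with relative error $O(\eta)$.

\medskip
\noindent\textbf{Result 2.} \emph{Let $\lambda_0$ be the thermal wavelength at $T_c^0$. For $N$ large and $mgL/k_BT_c^0$ small,}
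\begin{equation}
\frac{T_c-T_c^0}{T_c^0}=\frac2{3\,\zeta(3/2)}\,\frac{\lambda_0}L\,\Phi\Big(\frac{2m^2gL^3}{\hbar^2}\Big)\bigg[1+O\bigg(\frac{\ln N}{N^{1/3}}+\sqrt{\frac{mgL}{k_BT_c^0}}\bigg)\bigg],
\label{main}
\end{equation}
\emph{with no lower restriction on $g$. The function $\Phi$ is strictly increasing, and it has the expansions (\ref{small}) and (\ref{large}).}
\medskip

The first term of (\ref{large}) reproduces (\ref{sqrtlaw}). It confirms the coefficient $8/9$, in place of the value $\sqrt2/3$ found in \cite{RC}. The square--root law needs $\gamma\gg1$, and its relative correction decays only as $\frac32\alpha_1\gamma^{-1/3}$. For $\gamma\ll1$ the shift is proportional to $g^2$.

Our estimates also cover the case in which $mgL$ is not small compared with $k_BT$. For $\gamma\ge1$, (\ref{short}) and (\ref{long}) show that $\Theta(t,\gamma)-1$ differs from $r^2A(t)(4\pi t)^{-3/2}$ by $O(\min(t^{-1},t^{-3/2}))$. We sum over $t=j\tau$. Uniformly in $\gamma\ge1$ and $L\ge2\lambda$, this yields
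\begin{equation}
N_{\rm ex}=\frac{r^2L^2}{\lambda^3\beta mg}\Big\{\zeta(\tfrac52)-g_{5/2}(e^{-\beta mgL})+\beta E_*\big[\zeta(\tfrac32)-g_{3/2}(e^{-\beta mgL})\big]\Big\}+O\Big(\frac{L^2}{\lambda^2}\ln\frac L\lambda\Big),
\end{equation}
where $g_p(y)=\sum_{j\ge1}y^j/j^p$ and $E_*=\alpha_1(mg^2\hbar^2/2)^{1/3}$.

\subsection{Gas in a harmonic trap}

Let $U=\frac m2\sum_i\omega_i^2x_i^2$. Translating every particle by $g_i/\omega_i^2$ along the $i$--th axis removes the field, and leaves the constant $-\sum_img_i^2/2\omega_i^2$ per particle. This well--known argument also applies when the particles interact through translation--invariant forces \cite{Dobson}. The constant cancels in $E_n-E_0$, so $T_c$ does not depend on $g$. The decrease obtained in \cite{RC} comes from including this constant in the chemical potential while leaving it out of the excited levels.

We now ask whether any other trap has this property. No symmetry or separability is assumed. We require only one of two conditions:

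(i) $U\ge\kappa|\mathbf x|^p-C$ on $\Omega$ for some $p>1$, which covers bounded containers;

(ii) $\Omega$ and $U$ are convex.

\emph{From the excitation energies to the potential.} Suppose, in any dimension $\nu$, that all the differences $E_n-E_0$ are constant on an open set of admissible forces. Absorbing one of these forces into $U$ preserves (i) and (ii), so we may assume that the set contains $\mathbf F=0$.

Let $\mathbf X_t$ be a random vector with density proportional to $G_t$, and let $\mathbf S_t=t\mathbf X_t$. By (\ref{centroid}), for small $\mathbf F$,
\begin{equation}
\mathbb E\,e^{\mathbf F\cdot\mathbf S_t}=\frac{Z(t,\mathbf F)}{Z(t,0)}=e^{t\varphi(\mathbf F)},\qquad\varphi(\mathbf F)=E_0(0)-E_0(\mathbf F).
\label{Levy}
\end{equation}
A generating function near the origin determines the distribution. Hence $\mathbf S_1$ is distributed as a sum of $n$ independent copies of $\mathbf S_{1/n}$, for every $n$. In other words, $\mathbf S_1$ is infinitely divisible. By the L\'evy--Khintchine formula \cite{Sato}, it is Gaussian if its L\'evy measure $\Pi$ vanishes. We show that $\Pi=0$ in both cases.

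In case (i), inequality (\ref{Jensen}) gives $\ln\mathbb E\,e^{\mathbf F\cdot\mathbf S_1}\le C(1+|\mathbf F|)^{p/(p-1)}$ for all $\mathbf F$. The L\'evy--Khintchine formula holds for real exponents wherever the generating function is finite (Theorem 25.17 of \cite{Sato}). It gives
\begin{equation}
\ln\mathbb E\,e^{\mathbf F\cdot\mathbf S_1}+\ln\mathbb E\,e^{-\mathbf F\cdot\mathbf S_1}\ge2\int\big[\cosh(\mathbf F\cdot\mathbf y)-1\big]\,\Pi(d\mathbf y).
\end{equation}
If $\Pi\ne0$, the right side grows exponentially along some ray, which contradicts the polynomial bound.

In case (ii), the integrand defining $G_t$ is jointly log--concave in $\mathbf x$ and $\omega$. A Gaussian average preserves log--concavity, and so does taking marginals \cite{BL}. Each component $S_{t,i}$ therefore has a log--concave density. For such a density, the fourth central moment is at most an absolute constant times the squared variance \cite{Borell}. By (\ref{Levy}) the variance is proportional to $t$, and the fourth cumulant is $t\int y_i^4\,\Pi(d\mathbf y)$. So $\int y_i^4\,\Pi(d\mathbf y)\le Ct$ for all $t>0$, and again $\Pi=0$.

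Thus $\varphi$ is quadratic near the origin. It follows that $\mathbf X_t$ is Gaussian, with a fixed mean and a covariance proportional to $1/t$. The covariance is nondegenerate, because $\mathbf X_t$ has a density. Consequently there are a quadratic polynomial $\mathcal Q$, with positive definite Hessian, and numbers $C_n$, such that
\begin{equation}
G_{1/n}(\mathbf x)=C_n\,e^{-\mathcal Q(\mathbf x)/n}\qquad\text{for all $n$ and almost every $\mathbf x$}.
\label{Gauss}
\end{equation}

For any $\delta>0$, the probability that $\sup|\omega|>\delta$ is $o(t)$ as $t\to0$. Since $U$ is continuous and bounded below, $-t^{-1}\ln G_t(\mathbf x)\to U(\mathbf x)$ at every point of $\Omega$. Comparison with (\ref{Gauss}) shows that $U-\mathcal Q$ is constant on $\Omega$ and that $C_n\to1$. So $G_{1/n}\to1$ almost everywhere in $\mathbb R^\nu$. But $G_t\to0$ outside the closure of $\Omega$. Hence $\Omega=\mathbb R^\nu$, and the trap is harmonic. The case $\nu=1$ is the statement used in Section II A.

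\emph{From the condensation temperature to the excitation energies.} Let $\nu=3$ and $k_B=1$. Suppose that two forces give the same condensation temperature $T_N$ for all large integers $N$. Then
\begin{equation}
J(T)=N_{\rm ex}(1/T,\mathbf F)-N_{\rm ex}(1/T,\mathbf F')
\end{equation}
vanishes at the distinct points $T_N\to\infty$.

The function $J$ is analytic in the sector $|\arg T|<\pi/3$, where ${\rm Re}(1/T)\ge1/(2|T|)$. By (\ref{Jensen}), $Z(t)=O(t^{-9/2})$ for small $t$, so $|J|\le C(1+|T|)^{9/2}$ in the sector. In the variable $\xi=T^{3/2}$, the function $J/(1+\xi)^3$ is therefore bounded and analytic for ${\rm Re}\,\xi>0$.

Comparison with a cube inside $\Omega$ gives $E_n-E_0\le Cn^{2/3}$. Hence $N_{\rm ex}\ge\kappa T^{3/2}$ for large $T$, and the zeros satisfy $\xi_N\le CN$. Thus $\sum1/\xi_N=\infty$, which violates the Blaschke condition unless $J\equiv0$. Finally, the behavior of (\ref{Nex}) as $\beta\to\infty$ determines the excitation energies one after another. They are therefore the same for $\mathbf F$ and $\mathbf F'$. Combining the two steps, we arrive at our last result.

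\medskip
\noindent\textbf{Result 3.} \emph{Let a three--dimensional trap satisfy (i) or (ii), and fix the mass. Let $\mathbf F=m\mathbf g$ range over a nonempty open set of admissible forces, however small. Then $T_c$ is independent of $\mathbf g$ for all large $N$ if and only if $\Omega=\mathbb R^3$ and $U$ is a quadratic polynomial.}

\subsection{Conclusions}

The sign of the gravitational shift of $T_c$ in a symmetric trap is fixed by the convexity of the restoring force. The harmonic trap lies on the border between the two signs, and Result 3 characterizes it by the absence of a shift. The table collects the main examples.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
Trap & Effect of gravity on $T_c$ & Proved for\\ \hline
Container & increase & every $N$\\
Vertical potential $|z|^p$, $p>2$, or $z^4-z^2$ & increase & every $N$\\
Harmonic & none & every $N$\\
Vertical potential $|z|^p$, $1\le p<2$ & decrease & every $N$\\
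Quadrupole & no increase & continuum theory\\ \hline
\end{tabular}
\end{center}

These results change the outlook for the test of the EEP proposed in \cite{RC}. A harmonic trap gives the same $T_c$ on the ground and in free fall, so it cannot serve. A container does distinguish the two situations. However, a small violation of the EEP in a falling container would appear as a small residual acceleration. The law (\ref{sqrtlaw}) suggests an unbounded sensitivity to such an acceleration, whereas (\ref{main}) shows that the response is quadratic below $g\sim\hbar^2/2m^2L^3$. For $^{87}$Rb and $L=30\,\mu$m, this scale is about $10^{-6}$ times the terrestrial acceleration.

Apart from the invariance of the harmonic trap, everything above concerns the ideal gas. We have not proved the sign law for interacting particles, nor at finite $N$ for traps that do not separate.

\end{document}
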